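\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\newcommand{\sB}{\mathscr{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eH}{\mathfrak{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\AB}[1]{\langle#1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{emp}[thm]{}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Spatial $E_0$-Semigroups of Positive Index\\ Attain All Eigenvalue Lists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
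We show that an $E_0$-semigroup on $\sB(H)$ has, for every \emph{eigenvalue list}, a cocycle perturbation with an \emph{absorbing state} having that list, if and only if it is spatial and its index is at least one. For the CCR flows this proves a conjecture of Arveson (1999), who had treated the lists with finitely many nonzero terms. The general statement answers his question of what happens beyond type~I. The cocycle is never written down: We dilate a suitable Markov semigroup along the prescribed Arveson system and appeal to the classification of $E_0$-semigroups up to cocycle conjugacy. The converse rests on a new obstruction: Every Arveson system of type II$_0$ or III limits how fast an infinite list may decay. The limit has to depend on the system, because every infinite list does occur for some $E_0$-semigroup of type II$_0$.
\end{abstract}

\section{Introduction}

An \emph{$E_0$-semigroup} describes one half, the past or the future, of a reversible quantum evolution with a causal structure. An \emph{absorbing state} is an equilibrium to which all normal states relax. Its basic invariant is the \emph{eigenvalue list} of its density operator. In Arveson's theory of \emph{interactions} \cite{Arv00}, past and future each have an absorbing state, and the lists detect that something happens in between: If they differ, then the interaction is nontrivial.

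Which equilibria can be produced by perturbing a given $E_0$-semigroup with a unitary cocycle? Arveson \cite{Arv97,Arv00} showed that the CCR flows produce every list with finitely many nonzero terms. He conjectured that they produce all lists, and he asked whether the CCR flows may be replaced with arbitrary $E_0$-semigroups. (See Remark~\ref{hisrem}.) We prove the conjecture, and we determine exactly how far it extends: An $E_0$-semigroup produces all lists if and only if it is \emph{spatial} with \emph{index} at least one. Every other $E_0$-semigroup misses all infinite lists that decay sufficiently fast.

Section~\ref{notSEC} collects the definitions and states the results. Section~\ref{proofSEC} contains the proofs, first of existence, then of the obstruction, and last of the fact that the obstruction is not uniform. Some questions that remain are discussed in Section~\ref{remSEC}.

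For existence we follow the strategy by which Skeide \cite{Ske22} obtains Hudson--Parthasarathy dilations without a stochastic calculus. One builds an $E_0$-semigroup that visibly has the desired property, makes sure that it has the right product system, and leaves it to Arveson's classification \cite{Arv89} to supply the cocycle. Arveson's proof for finite lists also ends with a classification theorem, the one for type~I. We replace the minimal dilation used there with a dilation along an arbitrary larger product system. The reader should have seen product systems as in \cite{Arv89,Arv03b}; the facts we use about them are stated explicitly.

\section{Notation and statement of the results}\label{notSEC}

Hilbert spaces are separable, and inner products are linear in the second variable. For a vector $x$ we write $x^*$ for the functional $\AB{x,\bullet}$. A normal state and its density operator are denoted by the same letter.

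\begin{emp}\label{EPS}
An \emph{$E_0$-semigroup} $\alpha=(\alpha_t)_{t\ge0}$ consists of normal unital endomorphisms of $\sB(H)$, $\dim H=\infty$, with $\alpha_0=\id$, $\alpha_{s+t}=\alpha_s\circ\alpha_t$, and $t\mapsto\alpha_t(a)$ continuous in the strong operator topology. We always exclude semigroups of automorphisms.\footnote{They preserve the distance between states, as do their cocycle perturbations. So they never lead to an absorbing state.} The \emph{Arveson system} $E$ of $\alpha$ is the measurable family of Hilbert spaces
\[
E_t=\{x\in\sB(H)\colon\alpha_t(a)x=xa\text{ for all }a\in\sB(H)\},\qquad\AB{x,y}\U=x^*y\qquad(t>0).
\]
We identify $E_s\otimes E_t$ with $E_{s+t}$ via $x\otimes y=xy$. The unitaries $V_t\colon H\to E_t\otimes H$, $xh\mapsto x\otimes h$, satisfy
\begin{equation}\label{Veq}
\alpha_t(a)=V_t^*(\U\otimes a)V_t,\qquad V_{s+t}=(\U\otimes V_t)V_s.
\end{equation}
A \emph{unit} is a nonzero measurable section $u$ of $E$ with $u_{s+t}=u_su_t$. If there is a unit, then $E$ and $\alpha$ are \emph{spatial}; otherwise they are of \emph{type III}. Let $E^I_t$ be the closed span of all products $u^1_{t_1}\cdots u^m_{t_m}$ of units with $t_1+\dots+t_m=t$. Then $E^I_{s+t}=E^I_s\otimes E^I_t$. We need three results from Arveson \cite{Arv89}; see also \cite{Arv03b}.
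\begin{enumerate}\itemsep=0pt
\item[(A1)] Two $E_0$-semigroups $\alpha$ and $\beta$ have isomorphic Arveson systems if and only if $\beta$ is unitarily conjugate to a \emph{cocycle perturbation} $c_t\alpha_t(\bullet)c_t^*$ of $\alpha$. Here the $c_t$ form a strongly continuous family of unitaries with $c_{s+t}=c_s\alpha_s(c_t)$.

\item[(A2)] Let $\phi\colon E\to\sB(\eH)$ be a measurable multiplicative map on an Arveson system such that, for each $t$, we have $\phi(x)^*\phi(y)=\AB{x,y}\U$ for $x,y\in E_t$, and $\phi(E_t)\eH$ is total in $\eH$. Then $\beta_t(a)\phi(x)=\phi(x)a$ ($x\in E_t$) determines an $E_0$-semigroup $\beta$ whose Arveson system is isomorphic to $E$.

\item[(A3)] If $E$ is spatial, then $E^I$ is isomorphic to the system of symmetric Fock spaces over $L^2((0,t),\mathfrak k)$ for some Hilbert space $\mathfrak k$. The \emph{index} of $E$, and of $\alpha$, is $\dim\mathfrak k$.
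\end{enumerate}
A spatial system of index $n$ is of \emph{type I$_n$} if $E^I=E$, and of \emph{type II$_n$} otherwise. The $E_0$-semigroups of type I$_n$ ($n=1,2,\dots,\infty$) are, up to conjugacy, the cocycle perturbations of the CCR flow of index $n$.
\end{emp}

\begin{emp}\label{abs}
A \emph{Markov semigroup} $T$ on $\sB(G)$ is defined like an $E_0$-semigroup, with normal unital completely positive maps in place of endomorphisms and without the restrictions on dimension and automorphisms. A normal state $\rho$ is \emph{absorbing} for $T$ if
\[
\lim_{t\to\infty}\|\sigma\circ T_t-\rho\|=0
\]
for all normal states $\sigma$. It is then the only invariant normal state. An $E_0$-semigroup with an absorbing state is \emph{pure}, that is, $\bigcap_t\alpha_t(\sB(H))=\C\U$, because any two normal states agree on this intersection.

An \emph{eigenvalue list} is a sequence $\lambda_1\ge\lambda_2\ge\dots\ge0$ with sum $1$. It is \emph{infinite} if all $\lambda_n$ are nonzero, and \emph{finite} otherwise. The list of a normal state consists of the nonzero eigenvalues of its density, repeated according to multiplicity and followed by zeros if there are only finitely many.
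\end{emp}

\begin{defi}
An $E_0$-semigroup \emph{attains} an eigenvalue list if one of its cocycle perturbations has an absorbing state with that list.
\end{defi}

\begin{rem}\label{hisrem}
Arveson proved that the CCR flow of each index $n=1,2,\dots,\infty$ attains every finite list; see \cite{Arv97} and \cite[Section 3]{Arv00}. The conjecture that it attains every list is stated in \cite[Section 3]{Arv00}, and for interactions after Theorem~A of that paper. It reappears as a problem in \cite[Section 1.4]{Arv03a}, with the suggestion that Markov semigroups with bounded generators should suffice. There, Arveson also asks whether the hypothesis of type~I can be dropped. We are not aware of a later solution.

Two facts about the other types are known. Every spatial $E_0$-semigroup attains $(1,0,0,\dots)$; this is the \emph{standard form} of \cite[Appendix]{Arv89} and Powers \cite{Pow99}. And an absorbing state with a finite list leads to a Markov semigroup on a matrix algebra, whose minimal dilation is of type~I \cite{Arv99,Pow99}. The assertion about finite lists at the end of the following theorem is essentially a restatement of these two facts. They say nothing about infinite lists.
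\end{rem}

Our main result is the following.

\begin{thm}\label{mthm}
For an $E_0$-semigroup $\alpha$ the following are equivalent:
\begin{enumerate}\itemsep=0pt
\item[{\rm(1)}] $\alpha$ is spatial and has index at least one.
\item[{\rm(2)}] $\alpha$ attains every eigenvalue list.
\item[{\rm(3)}] $\alpha$ attains every infinite eigenvalue list.
\end{enumerate}
More precisely, suppose that $\alpha$ is of type {\rm II}$_0$ or {\rm III}. Then there are numbers $\ve_n\in(0,1]$, depending only on its Arveson system, such that every infinite list attained by $\alpha$ satisfies
\begin{equation}\label{slow}
\sum_{k>n}\lambda_k>\ve_n\lambda_n\qquad\text{for all but finitely many }n.
\end{equation}
In type {\rm II}$_0$ the only finite list attained is $(1,0,0,\dots)$, and in type {\rm III} no finite list is attained.
\end{thm}

An \emph{interaction} \cite{Arv00} is a one-parameter automorphism group $\gamma$ of $\sB(H_-\otimes H_+)$ such that $(\gamma_{-t})_{t\ge0}$ restricts to an $E_0$-semigroup on $\sB(H_-)\otimes\U$ (the \emph{past}) and $(\gamma_t)_{t\ge0}$ restricts to one on $\U\otimes\sB(H_+)$ (the \emph{future}), both of them pure and with an invariant normal state.

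\begin{cor}\label{intcor}
Let $E$ be a spatial Arveson system of index at least one, and let $\lambda^-$, $\lambda^+$ be any two eigenvalue lists. There is an interaction whose future has Arveson system $E$, whose past has the opposite system, and whose past and future states have the lists $\lambda^-$ and $\lambda^+$. In particular, {\rm\cite[Theorem A]{Arv00}} holds without its finiteness hypothesis.
\end{cor}

Finally, the numbers $\ve_n$ cannot be chosen once and for all.

\begin{thm}\label{IIthm}
Every infinite eigenvalue list is attained by some $E_0$-semigroup of type {\rm II}$_0$.
\end{thm}

\section{Proofs}\label{proofSEC}

Let $E$ be an Arveson system and $G$ a Hilbert space. By an \emph{$E$-family} on $G$ we mean a family of contractions $W_t\colon G\to E_t\otimes G$ ($t>0$) such that the sections $t\mapsto(\U\otimes g'^*)W_tg$ of $E$ are measurable for all $g,g'\in G$. Its \emph{defect} is
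\[
\sup_{s,t>0}\|W_{s+t}-(\U\otimes W_t)W_s\|.
\]
If the defect is zero, then the maps $T_t(b)=W_t^*(\U\otimes b)W_t$ form a semigroup, and we say that $W$ \emph{implements} $T$. Given an orthonormal basis $(e_i)$ of $G$, the \emph{entries} of $W_t$ are the vectors $W_t^{ij}=(\U\otimes e_i^*)W_te_j\in E_t$.

\subsection*{From Markov semigroups to cocycles}

The inductive limit in the next proof goes back to \cite[Appendix]{Arv89} for $G=\C$ and to Bhat and Skeide \cite{BhSk00} in general. What matters for us is that $E$ may be much larger than the Arveson system of the minimal dilation of $T$.

\begin{prop}\label{transfer}
Let $T$ be a Markov semigroup on $\sB(G)$ with an absorbing state $\rho$, and suppose that some $E$-family implements $T$. Then there is an $E_0$-semigroup with Arveson system $E$ and with an absorbing state having the same list as $\rho$. Consequently, every $E_0$-semigroup with Arveson system $E$ attains this list.
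\end{prop}

\begin{proof}
As $T$ is unital, the $W_t$ are isometries. Put $E_0=\C$. Since the defect is zero, the maps $\U\otimes W_s\colon E_r\otimes G\to E_{r+s}\otimes G$ form an inductive system. Let $\eH$ be its limit, a separable Hilbert space, with canonical isometries $k_r\colon E_r\otimes G\to\eH$. So $k_r=k_{r+s}(\U\otimes W_s)$. For $x\in E_s$, the formula
\[
\phi(x)k_r\zeta=k_{s+r}(x\otimes\zeta)
\]
is compatible with the inductive system. The resulting map $\phi$ is multiplicative, it satisfies $\phi(x)^*\phi(y)=\AB{x,y}\U$ on each fibre, and $\phi(E_s)\eH$ is total. It is measurable, because for fixed $y,z\in E_r$ and $g,g'\in G$,
\[
\AB{k_r(z\otimes g'),\phi(x)k_r(y\otimes g)}=\big\langle z\,\big((\U\otimes g^*)W_sg'\big),\,xy\big\rangle
\]
is a measurable function of $(s,x)$. So (A2) provides an $E_0$-semigroup $\beta$ on $\sB(\eH)$ with Arveson system $E$.

From $k_t(x\otimes g)=\phi(x)k_0g$ we get $k_t^*\beta_t(a)k_t=\U\otimes k_0^*ak_0$, hence
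\[
k_r^*\beta_{r+s}(a)k_r=\U\otimes T_s(k_0^*ak_0).
\]
Put $\omega=\rho(k_0^*\bullet k_0)$, a normal state with the same list as $\rho$. If $\sigma$ is the state of a unit vector in the range of some $k_r$, the last formula shows that $\|\sigma\circ\beta_t-\omega\|\to0$. The convex hull of these states is norm dense in the normal states. So $\omega$ is absorbing for $\beta$. The last assertion is (A1).
\end{proof}

To recognize absorbing states we use a standard criterion, in the spirit of Frigerio \cite{Fri78}.

\begin{lem}\label{erg}
Let $T$ be a Markov semigroup on $\sB(G)$ with a faithful invariant normal state $\rho$. Suppose that every $b\in\sB(G)$ satisfying $T_t(b)=e^{i\theta t}b$ for some $\theta\in\R$ and all $t$ is a scalar. Then $\rho$ is absorbing.
\end{lem}

\begin{proof}
The preadjoints $T_{t*}$ form a weakly continuous, hence strongly continuous, contraction semigroup on the trace class. Let $p_n$ be the projection onto the first $n$ eigenvectors of $\rho$. For $0\le\sigma\le\rho$ we have $\|\sigma-p_n\sigma p_n\|_1\le2\rho(\U-p_n)^{1/2}$. So the order interval $[0,\rho]$ is norm compact. It is invariant, and it is total because $\rho$ is faithful. Therefore all orbits are relatively compact. By the Jacobs--de Leeuw--Glicksberg theorem \cite[Theorem V.2.14]{EN00}, the trace class is then the direct sum of the space of those $\sigma$ with $\|T_{t*}\sigma\|_1\to0$ and the closed span of those $\sigma$ with $T_{t*}\sigma=e^{i\theta t}\sigma$ for some real $\theta$.

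Take $\sigma$ of the second kind and any $b\in\sB(G)$. A weak$^*$ cluster point $b'$ of $\frac1t\int_0^te^{-i\theta s}T_s(b)\,ds$ as $t\to\infty$ satisfies $T_t(b')=e^{i\theta t}b'$ and $\sigma(b')=\sigma(b)$. By hypothesis, $b'=0$ if $\theta\ne0$, and $b'=\rho(b)\U$ if $\theta=0$. In either case $\sigma\in\C\rho$. So every normal state converges in norm to a multiple of $\rho$, which must be $\rho$.
\end{proof}

\subsection*{Existence}

Since the index may be one, we have only one Lindblad operator at our disposal. The generator below is of the KMS-symmetric form studied by Fagnola and Umanit\`a \cite{FU10}. For matrix algebras, generators with one Lindblad operator and a prescribed stationary state can also be found in \cite{BNT08}.

\begin{prop}\label{lind}
Let $\rho$ be a faithful normal state on $\sB(G)$, $\dim G=\infty$. There are Hilbert--Schmidt operators $K$, $L$ such that
\[
\cL(b)=L^*bL+K^*b+bK
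\]
generates a Markov semigroup for which $\rho$ is absorbing.
\end{prop}

\begin{proof}
We first find a self-adjoint unitary $A$ such that only scalars commute with both $\rho$ and $A$. The operator $\rho$ has infinitely many eigenspaces. Distributing them alternately, we obtain a decomposition $G=G_1\oplus G_2$ into infinite-dimensional spectral subspaces such that $\rho$ is not scalar on $G_1$. Choose a unit vector $f_1\in G_1$ that is not an eigenvector of $\rho$. The component of $\rho f_1$ orthogonal to $f_1$ is nonzero, so we can complete $f_1$ to an orthonormal basis $(f_k)$ of $G_1$ with $\AB{f_k,\rho f_1}\ne0$ for all $k$. With any orthonormal basis $(f_k')$ of $G_2$, put
\[
Af_k=\cos\tfrac1k\,f_k+\sin\tfrac1k\,f_k',\qquad Af_k'=\sin\tfrac1k\,f_k-\cos\tfrac1k\,f_k'.
\]
Suppose $b$ commutes with $\rho$ and $A$. Then it commutes with the projection $p$ onto $G_1$ and with $pAp$. The numbers $\cos\frac1k$ are distinct, so $bf_k=b_kf_k$ for scalars $b_k$. From $\AB{f_k,b\rho f_1}=\AB{f_k,\rho bf_1}$ we get $b_k=b_1$. As $f_k'$ is a multiple of $(\U-p)Af_k$, it follows that $b=b_1\U$.

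Now put
\[
R=\rho^{1/2},\qquad L=RA.
\]
Then $L$ is Hilbert--Schmidt, $LR=RL^*$, and $LL^*=\rho$. An operator that commutes with $L$ and $L^*$ commutes with $\rho$ and, $R$ being injective, with $A$. Hence
\begin{equation}\label{irr}
\{L,L^*\}'=\C\U.
\end{equation}
In an orthonormal basis with $Re_n=\mu_ne_n$, define $K$ by the matrix
\[
K_{mn}=-\frac{\mu_m}{\mu_m+\mu_n}\,(L^*L)_{mn}.
\]
It is Hilbert--Schmidt because $L^*L$ is. Comparing entries, we see that $K+K^*+L^*L=0$ and $KR=RK^*$. By the first identity, $T_t=e^{t\cL}$ is a Markov semigroup. The state $\rho$ is invariant, since
\[
L\rho L^*+K\rho+\rho K^*=R\,(L^*L+K^*+K)\,R=0.
\]
Suppose $\cL(b)=i\theta b$ with $\theta$ real. In the identity
\[
\cL(b^*b)=\cL(b)^*b+b^*\cL(b)+[b,L]^*[b,L]
\]
the first two terms on the right cancel. Applying the faithful invariant state $\rho$, we find $[b,L]=0$. The same argument applies to $b^*$. By \eqref{irr}, $b$ is a scalar, and Lemma~\ref{erg} applies.
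\end{proof}

\begin{proof}[Proof of {\rm(1)}$\Rightarrow${\rm(2)} in Theorem~\ref{mthm}]
Let $F$ be the Fock system of index one, written as
\[
F_t=\C\oplus\bigoplus_{m\ge1}L^2(\{0<t_1<\dots<t_m<t\}),
\]
with the product given by concatenation. By (A3), $F$ embeds measurably into the Arveson system $E$ of $\alpha$. So every $F$-family is an $E$-family. By Proposition~\ref{transfer}, it suffices to implement by an $F$-family some Markov semigroup whose absorbing state has the given list.

For a finite list, Arveson's theorem (Remark~\ref{hisrem}) provides an $E_0$-semigroup with Arveson system $F$ and such a state, and we take its family \eqref{Veq}. For an infinite list, let $\rho$ be the corresponding diagonal density on $G=\ell^2$, take $K$, $L$ from Proposition~\ref{lind}, and put
\[
(W_tg)(t_1,\dots,t_m)=e^{(t-t_m)K}Le^{(t_m-t_{m-1})K}L\cdots Le^{t_1K}g,
\]
with component $e^{tK}g$ for $m=0$. Then $W_t^*(\U\otimes b)W_t$ is the Dyson series of $e^{t\cL}(b)$, where $\cL$ is regarded as a perturbation of $b\mapsto K^*b+bK$. In particular, $W_t$ is an isometry. Measurability and $W_{s+t}=(\U\otimes W_t)W_s$ can be read off from the formula.
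\end{proof}

\begin{proof}[Proof of Corollary~\ref{intcor}]
The opposite of $E$ has the same units and the same index as $E$. So the preceding proof yields $E_0$-semigroups $\alpha^\pm$ on $\sB(H_\pm)$ with the required Arveson systems and with absorbing states having the lists $\lambda^\pm$. They are pure by~\ref{abs}. By the theorem in \cite[Section 1]{Arv00}, two $E_0$-semigroups with anti-isomorphic Arveson systems are the past and the future of a one-parameter automorphism group of $\sB(H_-\otimes H_+)$.
\end{proof}

\subsection*{The obstruction}

Let $E$ be the Arveson system of an arbitrary $E_0$-semigroup $\alpha$ on $\sB(H)$, and let $q_t$ be the projection of $E_t$ onto the orthogonal complement of $E^I_t$. The idea is that a large gap in the list produces a finite-dimensional $E$-family with small defect. Families with defect zero live in $E^I$, and a compactness argument will show that those with small defect nearly do so, in a weak sense.

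The first step is a version of the theorem that bounded generators lead to type~I \cite{Arv99,Pow99}. We need it without unitality and inside the given system $E$, so we include a proof. The units are obtained as in Liebscher and Skeide \cite{LS08}.

\begin{lem}\label{exact}
Let $W$ be an $E$-family with defect zero on a finite-dimensional space $G$, and suppose that $T_t(b)=W_t^*(\U\otimes b)W_t\to b$ as $t\to0$ for all $b$. Then $(q_1\otimes\U)W_1=0$.
\end{lem}

\begin{proof}
We may assume $G\ne\{0\}$. A continuous semigroup on a finite-dimensional space is an exponential. So, for $t\le1$ and suitable constants $c_{ijkl}$,
\[
\AB{W_t^{ij},W_t^{kl}}=\AB{e_j,T_t(e_ie_k^*)e_l}=\delta_{ij}\delta_{kl}+tc_{ijkl}+O(t^2).
\]
Fix a matrix $a$ with $\tr a=1$ and put $x_t=\sum_{i,j}a_{ji}W_t^{ij}$. Then there is a matrix $M$ with $(x_t^*\otimes\U)W_t=\U+tM+O(t^2)$. Note that $\AB{y,x_t}=\tr(a(y^*\otimes\U)W_t)$ for all $y\in E_t$.

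For a partition $\pi$ of $[0,t]$ into consecutive intervals of lengths $t_1,\dots,t_m$, put $x_\pi=x_{t_1}\cdots x_{t_m}$ and $|\pi|=\max t_i$. Since the defect is zero, $(x_\pi^*\otimes\U)W_t$ is the product of the matrices $(x_{t_i}^*\otimes\U)W_{t_i}$ in reverse order. For $t\le1$ it therefore equals $\U+tM+O(t^2)$, uniformly in $\pi$. With $c=\tr(aM)$ we obtain
\begin{equation}\label{cell}
\AB{x_\pi,x_t}=1+tc+O(t^2),
\end{equation}
uniformly in $\pi$. The trivial partition shows that $c$ is real.

Now fix any $t>0$. If $\pi'$ refines $\pi$, then applying \eqref{cell} to each interval of $\pi$ and multiplying gives $\AB{x_{\pi'},x_\pi}=e^{tc}+O(|\pi|)$. This includes the case $\pi'=\pi$, so $\|x_{\pi'}-x_\pi\|^2=O(|\pi|)$. Hence $u_t=\lim_{|\pi|\to0}x_\pi$ exists, and $\|u_t\|^2=e^{tc}$. The section $u$ is multiplicative, and it is measurable as the pointwise limit of the sections $(x_{t/N})^N$. So $u$ is a unit.

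Passing to the limit in \eqref{cell}, we find $\|x_t-u_t\|^2=O(t^2)$ as $t\to0$, and so $\|q_tx_t\|=O(t)$. The matrices of trace one span all matrices. Therefore $\|(q_t\otimes\U)W_t\|=O(t)$.

Finally, $\U-q_1=(\U-q_{1/N})^{\otimes N}$, so $q_1$ is dominated by the sum of the $N$ projections $\U\otimes q_{1/N}\otimes\U$. Writing $W_1$ as a product of $N$ amplifications of the contraction $W_{1/N}$, we conclude that
\[
\|(q_1\otimes\U)W_1\|^2\le N\,\|(q_{1/N}\otimes\U)W_{1/N}\|^2=O(1/N).\qedhere
\]
\end{proof}

The families to be considered come from all cocycle perturbations of $\alpha$, and we have no common modulus of continuity for them. We get around this by taking weak limits in the space $L^2(E)$ of square integrable sections. Define
\[
Z_s\colon L^2(E)\to E_s\otimes L^2(E)=\int^\oplus E_{s+t}\,dt,\qquad(Z_sf)(t)=f(s+t).
\]
Then $Z$ is an $E$-family with defect zero, and
\begin{equation}\label{Zcont}
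Z_s^*(\U\otimes b)Z_s\to b\quad\text{strongly as }s\to0\qquad(b\in\sB(L^2(E))).
\end{equation}
Indeed, only measurability and \eqref{Zcont} need an argument. Let $S_s$ be the right shift on $L^2(0,\infty)$. The map sending $f\otimes h$ to the function $t\mapsto f(t)h$ is a unitary $L^2(E)\otimes H\to L^2(0,\infty)\otimes H$. For $x\in E_s$ it carries $Z_s^*(x\otimes\bullet)\otimes\U$ to $S_s\otimes x$, which depends measurably on $(s,x)$. If it carries $b\otimes\U$ to $\tilde b$, then summing over an orthonormal basis of $E_s$ shows that it carries $Z_s^*(\U\otimes b)Z_s\otimes\U$ to $(S_s\otimes\U)(\id\otimes\alpha_s)(\tilde b)(S_s\otimes\U)^*$. This tends strongly to $\tilde b$.

Put $Q=Z_1^*(q_1\otimes\U)Z_1$. For an $E$-family $W$ we define $w^{ij}\in L^2(E)$ by $w^{ij}(t)=e^{-t}W_t^{ij}$. These vectors have norm at most one.

\begin{lem}\label{approx}
For all $n\ge1$, $f\in L^2(E)$, and $\eta>0$ there is $\delta>0$ such that every $E$-family on $\C^n$ with defect at most $\delta$ satisfies $|\AB{f,Qw^{ij}}|\le\eta$ for all $i$, $j$.
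\end{lem}

\begin{proof}
Otherwise there are $E$-families on $\C^n$ with defects $\delta_m\to0$ whose vectors $w_m^{ij}$ satisfy $\max_{i,j}|\AB{f,Qw_m^{ij}}|>\eta$. Passing to a subsequence, we may assume that each $w_m^{ij}$ converges weakly to some $w^{ij}\in L^2(E)$. Then not all $Qw^{ij}$ are zero.

The entries of $(\U\otimes W_t)W_s$ are $\sum_kW_s^{kj}W_t^{ik}$. Hence
\[
\Big\|w_m^{ij}(s+t)-\sum_kw_m^{kj}(s)w_m^{ik}(t)\Big\|\le\delta_m.
\]
Let $g,g'\in L^2(E)$ have bounded support. Then $(g*g')(r)=\int_0^rg(s)g'(r-s)\,ds$ defines an element of $L^2(E)$. Taking the inner product with $g(s)g'(t)$ and integrating, we get
\[
\Big|\AB{g*g',w_m^{ij}}-\sum_k\AB{g,w_m^{kj}}\AB{g',w_m^{ik}}\Big|\le\delta_m\|g\|_1\|g'\|_1.
\]
So $\AB{g*g',w^{ij}}=\sum_k\AB{g,w^{kj}}\AB{g',w^{ik}}$ for all such $g$, $g'$. It follows that
\[
w^{ij}(s+t)=\sum_kw^{kj}(s)w^{ik}(t)\qquad\text{for almost all }(s,t),
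\]
both sides being square integrable on bounded squares.

Let $D$ be the finite-dimensional span of the $w^{ij}$. By Fubini's theorem, $Z_sD\subset E_s\otimes D$ for almost all $s$. The set of $s$ with this property is closed under addition, so it is all of $(0,\infty)$. By \eqref{Zcont}, Lemma~\ref{exact} applies to the restriction of $Z$ to $D$. It yields $QD=\{0\}$, a contradiction.
\end{proof}

\begin{prop}\label{gap}
There are numbers $\ve_n\in(0,1]$, depending only on $E$, with the following property. Let $\beta$ be an $E_0$-semigroup whose Arveson system is identified with $E$ by an isomorphism, and let $V$ be its family \eqref{Veq}. Let $\omega$ be an invariant normal state of $\beta$ with support space $G$. If the list of $\omega$ is finite, or if $\sum_{k>n}\lambda_k\le\ve_n\lambda_n$ for infinitely many $n$, then $V_1G\subset E_1^I\otimes G$.
\end{prop}

\begin{proof}
Fix a dense sequence $f_1,f_2,\dots$ in $L^2(E)$. Choose $\delta_n\in(0,1]$ so that it serves in Lemma~\ref{approx} for dimension $n$, for $\eta=1/n$, and for each of $f_1,\dots,f_n$. Put $\ve_n=\delta_n^2$.

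Let $\omega=\sum_k\lambda_ke_ke_k^*$ with an orthonormal basis $(e_k)$ of $G$. For every projection $p$, invariance says that
\begin{equation}\label{leak}
\sum_k\lambda_k\,\|(\U\otimes(\U-p))V_te_k\|^2=\omega(\U-p).
\end{equation}
Taking for $p$ the projection onto $G$, we see that $V_tG\subset E_t\otimes G$. If the list is finite, Lemma~\ref{exact} finishes the proof.

Suppose the list is infinite, and let $n$ be one of the indices in the hypothesis. Let $p_n$ project onto the span of $e_1,\dots,e_n$. Keeping only the terms $k\le n$ in \eqref{leak}, we find
\[
\|(\U\otimes(\U-p_n))V_tp_n\|^2\le\frac1{\lambda_n}\sum_{k>n}\lambda_k\le\delta_n^2\qquad\text{for all }t.
\]
The compressions $W_t=(\U\otimes p_n)V_tp_n$ satisfy
\[
W_{s+t}-(\U\otimes W_t)W_s=(\U\otimes\U\otimes p_n)(\U\otimes V_t)(\U\otimes(\U-p_n))V_sp_n.
\]
So they form an $E$-family on $\C^n$ with defect at most $\delta_n$. Its entries are the $V_t^{ij}$ with $i,j\le n$, which do not depend on $n$. Therefore the vectors $v^{ij}(t)=e^{-t}V_t^{ij}$ satisfy $|\AB{f_l,Qv^{ij}}|\le1/n$ for all $i,j,l\le n$.

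This holds for infinitely many $n$, so $Qv^{ij}=0$ for all $i$, $j$. Equivalently, $(q_1\otimes\U)V_{1+t}^{ij}=0$ for almost all $t$. Pick one $t$ that works for all $i$, $j$. Since $V_{1+t}G\subset E_{1+t}\otimes G$, we get
\[
0=(q_1\otimes\U\otimes\U)V_{1+t}e_j=(\U\otimes V_t)(q_1\otimes\U)V_1e_j.
\]
As $V_t$ is injective, $(q_1\otimes\U)V_1e_j=0$ for all $j$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{mthm}]
The implication (2)$\Rightarrow$(3) is trivial. Let $\alpha$ be of type II$_0$ or III, and take the $\ve_n$ from Proposition~\ref{gap}. Suppose that a cocycle perturbation $\beta$ of $\alpha$ has an absorbing state $\omega$ whose list is finite or violates \eqref{slow}. By (A1), the proposition applies, and $V_1G\subset E_1^I\otimes G$.

In type III this is impossible, because $E_1^I=\{0\}$. In type II$_0$, the space $E_1^I$ is spanned by one unit vector $u$. So $V_1g=u\otimes vg$ for an isometry $v$ on $G$, and $\AB{g,\beta_m(\bullet)g}=\AB{v^mg,\bullet\,v^mg}$ for all integers $m\ge1$. Thus $\omega$ is a norm limit of vector states, and its list is $(1,0,0,\dots)$. This list is indeed attained: Apply Proposition~\ref{transfer} to $G=\C$ and a normalized unit.

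This proves the second part of the theorem. An infinite list with $\lambda_{n+1}=\frac12\ve_n\lambda_n$ for all $n$ has $\sum_{k>n}\lambda_k\le2\lambda_{n+1}=\ve_n\lambda_n$, so it is not attained. Hence (3)$\Rightarrow$(1).
\end{proof}

\subsection*{Every infinite list occurs in type II$_0$}

Let $G=L^2(0,\infty)$, let $X$ be multiplication by the variable, and put $\Gamma(b)=\int_0^\infty e^{-t}S_tbS_t^*\,dt$. Then $\Gamma(\U)=\U-e^{-X}$. We use the following result from Powers' theory of \emph{CP-flows} \cite[Section 4]{Pow03}; see also the summary in Jankowski \cite{Jan10}.
\begin{enumerate}
\item[(P)] Let $h_n\in G$ be such that the weight $\nu=\sum_n\AB{h_n,\bullet\,h_n}$ satisfies $\nu(\U-e^{-X})=1$. Then there is a Markov semigroup $T$ on $\sB(G)$ with
\begin{equation}\label{flow}
T_t(b)S_t=S_tb,\qquad\int_0^\infty e^{-t}T_t(b)\,dt=\Gamma(b)+\nu(\Gamma(b))\,e^{-X}.
\end{equation}
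If $\sum_n\|h_n\|^2=\infty$, then the minimal dilation of $T$ is an $E_0$-semigroup of type II$_0$.
\end{enumerate}
(The series $\nu(\Gamma(b))$ converges absolutely, because $0\le\Gamma(b)\le\|b\|\Gamma(\U)$ for $b\ge0$.)

\begin{proof}[Proof of Theorem~\ref{IIthm}]
Let $(\lambda_k)$ be an infinite list. Put $a_k=1$ for odd $k$ and $a_k=1/\lambda_k$ for even $k$. Let $G_n\subset G$ be the $n$-dimensional solution space of $\prod_{k\le n}(\frac d{dx}+a_k)f=0$, and let $p_n$ be the projection onto it. The $G_n$ increase and are invariant under the left shifts $S_t^*$. Their union contains all $x^je^{-x}$, so it is dense. Therefore
\[
\rho=\sum_n(\lambda_n-\lambda_{n+1})\,p_n
\]
is a faithful density with the given list.

Let $d_n$ be differentiation on $G_n$, extended by zero on $G_n^\perp$, and put $m_n=-(d_n+d_n^*)$. For $f\in G_n$ we have $\AB{f,m_nf}=|f(0)|^2$. So $m_n$ is positive of rank one, and $\tr m_n=2\sum_{k\le n}a_k$. From $S_t^*p_n=e^{td_n}p_n$ we get $\frac d{dt}S_t^*p_nS_t=-S_t^*m_nS_t$. Integration by parts gives $\tr(m_n\Gamma(b))=\tr(p_n(b-\Gamma(b)))$. Hence the weight
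\[
\nu=\frac1{\rho(e^{-X})}\sum_n(\lambda_n-\lambda_{n+1})\tr(m_n\bullet)
\]
has the form required in (P) and satisfies
\begin{equation}\label{nuG}
\rho(e^{-X})\,\nu(\Gamma(b))=\rho(b)-\rho(\Gamma(b)).
\end{equation}
For $b=\U$ this says $\nu(\U-e^{-X})=1$. Moreover, $\rho(e^{-X})\sum_n\|h_n\|^2=2\sum_k\lambda_ka_k=\infty$. Let $T$ be the Markov semigroup given by (P). By \eqref{flow} and \eqref{nuG}, $\rho$ is fixed by the resolvent $\int_0^\infty e^{-t}T_{t*}\,dt$. So it lies in the kernel of the generator and is invariant.

We check the hypothesis of Lemma~\ref{erg}. Suppose $T_t(b)=e^{i\theta t}b$ with $b\ne0$. The first relation in \eqref{flow}, applied to $b$ and to $b^*$, shows that $e^{i\theta X}b$ and its adjoint commute with all $S_t$. The shift semigroup is irreducible, so we may assume $b=e^{-i\theta X}$. Then $\Gamma(b)=(b-e^{-X})/(1-i\theta)$, and the left-hand side of the second relation in \eqref{flow} is $b/(1-i\theta)$. Comparing, we obtain
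\[
\nu(e^{-i\theta X}-e^{-X})=1=\nu(\U-e^{-X}).
\]
Taking real parts gives $\sum_n\int_0^\infty(1-\cos\theta x)|h_n(x)|^2\,dx=0$. So $\theta=0$ and $b=\U$. Thus $\rho$ is absorbing.

Let $\alpha$ on $\sB(H)$, $H\supset G$, be the minimal dilation of $T$, and let $E$ be its Arveson system. If $p$ projects onto $G$, then $p\alpha_t(b)p=T_t(b)$ for $b\in p\sB(H)p=\sB(G)$. For $b=p$ this gives $V_tG\subset E_t\otimes G$. So the restriction of $V$ to $G$ is an $E$-family implementing $T$. By Proposition~\ref{transfer}, $\alpha$ attains the given list, and by (P) it is of type II$_0$.
\end{proof}

\section{Remarks and outlook}\label{remSEC}

The set of attained lists is an invariant of cocycle conjugacy. By Theorem~\ref{mthm}, it distinguishes no two $E_0$-semigroups of positive index. In type II$_0$ it takes uncountably many values. Indeed, given countably many semigroups of that type, with sequences $\ve^{(j)}_n$, a list with $\lambda_{n+1}=\frac12\lambda_n\min_{j\le n}\ve_n^{(j)}$ is attained by none of them, while by Theorem~\ref{IIthm} it is attained by another one. That there are uncountably many classes of type II$_0$ is due to Tsirelson \cite{Tsi03} and Powers \cite{Pow03}. How is the present invariant related to theirs?

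Our numbers $\ve_n$ come from weak compactness and are not effective. Can one estimate them in examples, say in terms of the weight $\nu$ in (P)? Also, \eqref{slow} is only a necessary condition. Does a given $E_0$-semigroup of type II$_0$ attain all lists that decay sufficiently slowly and regularly?

We have not proved an analogue of Theorem~\ref{IIthm} for type III. Invariant normal states do occur there; Powers' original example \cite{Pow87} is built from a shift invariant quasi-free state. But we do not know whether every infinite list is attained by some $E_0$-semigroup of type III. Is there, on the contrary, a rate of decay that by itself forces the existence of a unit?

\end{document}
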